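# The dichotomy for c.e. orbit equivalence relations, beyond countable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews and San Mauro proved that every c.e. orbit equivalence relation is computably bireducible with equality or with almost equality of c.e. sets. We prove the same dichotomy for two larger classes. In the first, the group is replaced by a uniform family of effective maps that need not be invertible. In the second, the countable group is replaced by an effectively σ-compact permutation group. In both cases we identify the dividing line.

## 1. Introduction

We identify subsets of ω with points of $2^\omega$ and write CE for the family of c.e. sets. For an equivalence relation $E$ on CE or on $2^\omega$, put $i\,E^{ce}\,j\iff W_i\,E\,W_j$. Computable reducibility is written $\le_c$, and $E_0$ is equality modulo finite sets.

### Known results

Coskey, Hamkins and Miller [CHM] proposed two effective analogues of countable Borel equivalence relations.

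- A *c.e. orbit equivalence relation* is induced by an action of a computable group on CE that is computable in indices.
- A relation $E$ is *enumerable in the indices* if $[W_e]_E=\{W_{\alpha(e,n)}:n\in\omega\}$ for some computable α.

They showed that $E_0$ has the second property but not the first.

Ianovski, Miller, Ng and Nies [IMNN] proved that every $\Sigma^0_3$ equivalence relation is $\le_c E_0^{ce}$. In particular $E_0^{ce}$ is not $\Pi^0_3$, and it does not reduce to the $\Pi^0_2$ relation $=^{ce}$.

To my knowledge, the strongest previous dichotomy is the following.

**Theorem (Andrews–San Mauro [AS]).** *Every c.e. orbit equivalence relation is computably bireducible with exactly one of $=^{ce}$ and $E_0^{ce}$.*

They also showed that the dichotomy fails for relations enumerable in the indices. Their proof first shows that the action is induced by uniformly computable permutations of ω. It then treats three kinds of permutation groups separately.

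### New results

An **operation** is a map $\Phi:\mathrm{CE}\to\mathrm{CE}$ such that:

- **(O1)** from a c.e. index of $A$ one can compute a c.e. index of $\Phi A$;
- **(O2)** from a decision procedure for a computable $A$ one can compute a decision procedure for $\Phi A$.

An equivalence relation $E$ on CE is **strongly enumerable** if there are operations $\Phi_n$, uniform in $n$, with $[A]_E=\{\Phi_nA:n\in\omega\}$ for every c.e. $A$.

**Theorem A.** *Let $E$ be strongly enumerable. If some class is infinite, then $E^{ce}\equiv_c E_0^{ce}$. If all classes are finite, then their sizes are bounded and $E^{ce}\equiv_c{=^{ce}}$.*

By the permutation representation in [AS], every c.e. orbit equivalence relation is strongly enumerable. So is every relation whose classes are listed by a computable sequence of positive truth-table operators. Examples are:

- $E_0$ itself;
- tail equivalence, defined by $\exists m,n\,\forall k\ X(m+k)=Y(n+k)$;
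- the relation generated by inserting or deleting a 0 in a binary sequence. For deletion, use "delete the first 0 at or after position $n$, if there is one".

None of these is a c.e. orbit equivalence relation, since the class of ω is not a singleton.

Call $G\le S_\infty$ **effectively σ-compact** if it is the range of a total computable map $(n,p)\mapsto g_{n,p}$ from $\omega\times2^\omega$ to $\omega^\omega$. Let $E_G$ be its orbit relation on $2^\omega$. Recall that a relation is *smooth* if it is Borel reducible to equality on $2^\omega$, and that $E_0$ is not smooth.

**Theorem B.** *Let $G$ be effectively σ-compact. If all $G$-orbits in $2^\omega$ are closed, then $E_G$ is smooth and $E_G^{ce}\equiv_c{=^{ce}}$. Otherwise $E_G$ is not smooth and $E_G^{ce}\equiv_cE_0^{ce}$.*

The theorem of [AS] is the case where $g_{n,p}$ does not depend on $p$. Theorem B also covers uncountable groups. For example, the full automorphism group of the rooted binary tree, acting on vertices, gives $=^{ce}$. That of the 3-regular tree gives $E_0^{ce}$.

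The method also gives the following.

**Theorem C.** *If $E\supseteq E_0$ is a lightface $\Sigma^0_2$ equivalence relation on $2^\omega$ with at least two classes, then $E^{ce}\equiv_cE_0^{ce}$.*

Each of Theorems A and B implies the dichotomy of [AS], and neither proof uses it. All relations $E^{ce}$ in Theorems A–C are $\Sigma^0_3$, so they reduce to $E_0^{ce}$ by [IMNN]. We use this without further comment.

Section 3 shows that a recurrence property implies $E_0^{ce}\le_cE^{ce}$. Sections 4–6 show that a failure of recurrence on a single cylinder forces $E^{ce}\equiv_c{=^{ce}}$. Section 7 gives counterexamples to further weakenings.

## 2. Operations

For a binary string σ, let $[\sigma]$ be its cylinder, and put $\sigma^-=\sigma0^\infty$ and $\sigma^+=\sigma1^\infty$. Thus $[\sigma]=\{X:\sigma^-\subseteq X\subseteq\sigma^+\}$. We write $X\cup x$ and $X\setminus x$ for $X\cup\{x\}$ and $X\setminus\{x\}$.

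Let Φ be an operation. By (O1) and the Rice–Shapiro theorem,
$$\Phi A=\bigcup\{\Phi F:F\subseteq A\text{ finite}\}.$$
We use this formula to extend Φ to $2^\omega$. The extension is Borel and monotone, and it commutes with increasing unions. Extension respects composition.

The relation $\Phi[\sigma]\subseteq[\rho]$ is equivalent to $\Phi\sigma^-,\Phi\sigma^+\in[\rho]$. By (O2), it is therefore **uniformly decidable**.

**Lemma 2.1.** *An operation is continuous at every computable point of $2^\omega$.*

*Proof.* Let $A$ be computable. By monotonicity and the formula above, it suffices to show that $\Phi A=\bigcap_t\Phi(A\cup[t,\infty))$. Suppose that $y$ lies in this intersection but not in $\Phi A$. The sets $A_e=A\cup\{s:e\in\emptyset'_s\}$ are uniformly computable, and $e\in\emptyset'\iff y\in\Phi A_e$. This contradicts (O2). ∎

A *uniform monoid* is a uniform sequence of operations that contains the identity and is effectively closed under composition. Every uniform sequence generates one. We write $MX=\{\Phi X:\Phi\in M\}$.

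**Lemma 2.2.** *Let $E$ be an equivalence relation on CE or $2^\omega$, and let $M$ be a uniform monoid. Suppose that each class $[X]_E$ is closed in $2^\omega$ and has $MX$ as a dense subset. Then*
$$I(X)=\{F\text{ finite}:\exists\Phi\in M\ F\subseteq\Phi X\}$$
*is a complete invariant for $E$, and $E^{ce}\le_c{=^{ce}}$.*

*Proof.* By density, $I(X)$ consists of the finite subsets of members of $[X]_E$, so it is invariant.

Suppose $I(X)=I(Y)$. Let $Z$ be the lexicographically greatest member of the compact set $[X]_E\cup[Y]_E$, say $Z\in[X]_E$. Every finite subset of $Z$ is contained in a member of $[Y]_E$. By compactness, $Z\subseteq Z'$ for some $Z'\in[Y]_E$. Maximality gives $Z=Z'$, so $X\,E\,Y$.

Finally, $I(W_e)$ is c.e. uniformly in $e$. ∎

## 3. Recurrence implies universality

In this section:

- $E$ is an equivalence relation on CE or on $2^\omega$;
- $M$ is a uniform monoid with $\Phi X\,E\,X$ for all $\Phi\in M$ and all $X$ in the domain of $E$;
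- $Q_0\subseteq Q_1\subseteq\cdots$ are symmetric, uniformly $\Pi^0_1$ subsets of $2^\omega\times2^\omega$ with $E\subseteq\bigcup_kQ_k$.

Consider the following condition.

> **(R)** For every string σ, every $k$ and every finite $L\subseteq M$, there are a computable $X$ and $\Theta\in M$ such that $X,\Theta X\in[\sigma]$ and $(\Gamma X,\Gamma'\Theta X)\notin Q_k$ for all $\Gamma,\Gamma'\in L$.

**Proposition 3.1.** *If (R) holds, then $E_0^{ce}\le_cE^{ce}$. If moreover $E$ is defined on $2^\omega$, then $E_0$ is Borel reducible to $E$.*

We use a Cantor scheme of the kind familiar from the Glimm–Effros dichotomy (see [HKL]). To obtain c.e. sets, we rebuild the scheme with finite injury.

*Proof.* Given strings $\sigma_0,\dots,\sigma_n$, with $\sigma_0$ empty, and maps $\Theta_0,\dots,\Theta_{n-1}\in M$, put
$$\Theta^Z_{j,k}=\Theta_j^{Z(j)}\circ\cdots\circ\Theta_{k-1}^{Z(k-1)}\qquad(Z\subseteq\omega,\ j\le k\le n).$$
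Here $\Theta^0$ and the empty composition are the identity. The data form a *scheme of height $n$* if, for each $k<n$:

- **(S1)** $[\sigma_{k+1}]\cup\Theta_k[\sigma_{k+1}]\subseteq[\sigma_k]$;
- **(S2)** whenever $Z(k)\ne Z'(k)$, the set $\Theta^Z_{0,k+1}[\sigma_{k+1}]\times\Theta^{Z'}_{0,k+1}[\sigma_{k+1}]$ is disjoint from $Q_k$.

**Extending a scheme.** Given a scheme of height $k$ and $\rho\succeq\sigma_k$, we can effectively extend it to height $k+1$ *inside* ρ, meaning that $[\sigma_{k+1}]\cup\Theta_k[\sigma_{k+1}]\subseteq[\rho]$.

To see this, apply (R) to ρ, $k$ and the finite set $L=\{\Theta^Z_{0,k}:Z\subseteq\omega\}$, obtaining $X$ and Θ. Enumerate basic rectangles whose union is the complement of $Q_k$. By Lemma 2.1, every sufficiently long $\tau\prec X$ has two properties:

- $[\tau]\cup\Theta[\tau]\subseteq[\rho]$;
- for all $\Gamma,\Gamma'\in L$, the set $\Gamma[\tau]\times\Gamma'\Theta[\tau]$ lies in one of the enumerated rectangles.

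These are c.e. conditions on $(\tau,\Theta)$. Search for such a pair and take it as $(\sigma_{k+1},\Theta_k)$. Symmetry of $Q_k$ gives (S2).

**Infinite schemes.** For a scheme of infinite height, define
$$P_j(Z)=\bigcup_{n\ge j}\Theta^Z_{j,n}(\sigma_n^-).$$
By (S1), the union is increasing and belongs to $[\sigma_j]$. It depends only on $Z\setminus[0,j)$, and $P_0(Z)=\Theta^Z_{0,j}(P_j(Z))$. There are two consequences.

(a) If $Z\triangle Z'\subseteq[0,j)$, then $P_0(Z)$ and $P_0(Z')$ both belong to $MP_j(Z)$.

(b) If $Z\triangle Z'$ is infinite, then by (S2) the pair $(P_0(Z),P_0(Z'))$ lies outside infinitely many $Q_k$, and hence outside all of them.

If $E$ is defined on $2^\omega$, then $P_0$ is thus a Borel reduction of $E_0$ to $E$.

Now put $Z_i=W_i\setminus[0,i)$. To prove $E_0^{ce}\le_cE^{ce}$, it suffices by (a) and (b) to build an infinite scheme for which every $P_j(Z_i)$ is c.e. and $P_0(Z_i)$ is c.e. uniformly in $i$.

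**Construction.** Put $Z_{i,s}=W_{i,s}\setminus[0,i)$. At stage $s$ we have a scheme of height $s$. Using it, define the finite sets
$$V(i,j,s)=\Theta^{Z_{i,s}}_{j,s}(\sigma_s^-)\cap[0,s)\qquad(j\le s).$$
Since $Z_i\cap[0,s)=\emptyset$ for $i\ge s$, the conditions on all $i$ below need only be checked for $i\le s$.

At stage $s+1$, let $k=k(s)\le s$ be greatest such that $Z_{i,s+1}$ and $Z_{i,s}$ agree below $k$ for all $i$. By (S1) and monotonicity, $V(i,j,s)\subseteq\Theta^{Z_{i,s}}_{j,k}(\sigma_k^+)$ for $j\le k$. Operations commute with increasing unions, so we can find $\rho=\sigma_k1^t$ such that
$$V(i,j,s)\subseteq\Theta^{Z_{i,s}}_{j,k}(\rho^-)\quad\text{for all }i\text{ and all }j\le k.\tag{1}$$

Cut the scheme back to height $k$. Extend it to height $k+1$ inside ρ, and then extend it to height $s+1$. In the new scheme, $\Theta^Z_{k,s+1}(\sigma_{s+1}^-)\supseteq\rho^-$ for every $Z$. Hence
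$$V(i,j,s)\subseteq V(i,j,s+1)\quad\text{for }j\le k(s).\tag{2}$$

**Verification.** For fixed $k$, only the $Z_{i,s}$ with $i<k$ can change below $k$, and they do so finitely often. Hence $k(s)\to\infty$, and the schemes converge to an infinite scheme. The notation now refers to this limit.

Choose $s_j$ such that $k(s)\ge j$ for all $s\ge s_j$, taking $s_0=0$. We claim that
$$P_j(Z_i)=\bigcup_{s\ge s_j}V(i,j,s).\tag{3}$$

For fixed $n\ge j$ and all large $s$, the set $V(i,j,s)$ contains $\Theta^{Z_i}_{j,n}(\sigma_n^-)\cap[0,s)$. This gives $\subseteq$.

Conversely, there are infinitely many $s\ge s_j$ such that $k(s')>k(s)$ for all $s'>s$. For such an $s$, put $k=k(s)$. The scheme of height $k+1$ built at stage $s+1$ is permanent, and $Z_{i,s}$ agrees with $Z_i$ below $k$. By (1),
$$V(i,j,s)\subseteq\Theta^{Z_i}_{j,k+1}(\sigma_{k+1}^-)\subseteq P_j(Z_i).$$
Together with (2), this gives $\supseteq$.

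By (3), each $P_j(Z_i)$ is c.e., and $P_0(Z_i)$ is c.e. uniformly in $i$. ∎

**Proof of Theorem C.** Choose the $Q_k$ with union exactly $E$. Let $M$ consist of the maps that overwrite an initial segment by a given string.

Suppose (R) fails for $\sigma,k,L$. The set
$$\{(X,Y):\exists\Gamma,\Gamma'\in L\ (\Gamma X,\Gamma'Y)\in Q_k\}$$
is closed and contained in $E$. It contains all pairs of finite sets in $[\sigma]$, and hence all of $[\sigma]^2$. Every class meets $[\sigma]$, so $E$ has only one class, a contradiction. Thus (R) holds, and Proposition 3.1 applies. ∎

## 4. Rigidity of strongly enumerable relations

In Sections 4 and 5, $E$ is strongly enumerable. After closing under composition, we may assume that this is witnessed by a uniform monoid $M=\{\Phi_n\}$.

**Lemma 4.1.** *Let $\Phi\in M$, let $B\subseteq C$ be computable, and put $\mathcal I=\{X:B\subseteq X\subseteq C\}$. There are $\Psi\in M$ and a nonempty relatively open $\mathcal O\subseteq\mathcal I$ such that $\Psi\Phi X=X$ for all computable $X\in\mathcal O$.*

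*Proof.* Suppose not, and let $n$ and a cylinder $[\sigma]$ meeting $\mathcal I$ be given. Some computable $X\in[\sigma]\cap\mathcal I$ has $\Phi_n\Phi X\ne X$. By Lemma 2.1 there are incomparable strings $\tau\succ\sigma$ and ρ such that $[\tau]$ meets $\mathcal I$ and $\Phi_n\Phi[\tau]\subseteq[\rho]$. Such strings can be found effectively.

Iterating over $n$ produces a computable $X$ with $X\ne\Phi_n\Phi X$ for all $n$. This contradicts $X\in[\Phi X]_E$. ∎

**Lemma 4.2.** *Each $\Phi\in M$ maps finite sets to finite sets and cofinite sets to cofinite sets.*

*Proof.* Suppose $F$ is finite and the computable set $\Phi F$ is infinite. Choose $\Psi\in M$ with $\Psi\Phi F=F$. By monotonicity, Ψ takes only finitely many values on subsets of $\Phi F$. By Lemma 4.1 it is injective on infinitely many of them, a contradiction. For cofinite $F$, argue in the same way with supersets. ∎

A *near-permutation* is a bijection between two cofinite subsets of ω. Its *germ* is its class modulo agreement on a cofinite set. Germs form a group, and
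$$\operatorname{ind}\varphi=|\omega\setminus\operatorname{dom}\varphi|-|\omega\setminus\operatorname{ran}\varphi|$$
defines a homomorphism from this group to $\mathbb Z$.

Say that Φ *copies $x$ to $y$ on* $[\sigma]$ if $x\ge|\sigma|$ and $(\Phi X)(y)=X(x)$ for all $X\in[\sigma]$. For $x\ge|\sigma|$, monotonicity makes this equivalent to
$$y\in\Phi(\sigma^-\cup x)\quad\text{and}\quad y\notin\Phi(\sigma^+\setminus x).$$
Say that Φ *follows* φ on $[\sigma]$ if it copies $x$ to $\varphi x$ there for every $x\in\operatorname{dom}\varphi$.

**Lemma 4.3.** *Let $\Phi\in M$. Every cylinder has a subcylinder on which Φ follows a near-permutation. All near-permutations that Φ follows on some cylinder have the same germ $\gamma(\Phi)$. The map γ is a homomorphism, and $H=\gamma(M)$ is a group.*

*Proof.* **Existence.** By Lemma 4.1, a given cylinder has a subcylinder $[\sigma]$ on whose computable points $\Psi\Phi$ is the identity, for some $\Psi\in M$.

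For $x\ge|\sigma|$ we have $\Phi(\sigma^-\cup x)\not\subseteq\Phi(\sigma^+\setminus x)$, as otherwise applying Ψ would give $\sigma^-\cup x\subseteq\sigma^+\setminus x$. Thus Φ copies $x$ to some $\varphi x$ on $[\sigma]$. The map φ is injective, since one output bit cannot copy two different free input bits.

By Lemma 4.2, the sets between $\Phi\sigma^-$ and $\Phi\sigma^+$ include a cylinder. Apply the preceding argument to Ψ inside that cylinder. We obtain a string ρ and an injection $\psi:[|\rho|,\infty)\to\omega$ such that Ψ follows ψ on $[\rho]$.

Since $\rho^-\subseteq\Phi\sigma^+$ and $\Phi\sigma^-\subseteq\rho^+$, Lemma 2.1 gives, for all large $x$,
$$\rho^-\subseteq\Phi(\sigma^+\setminus x)\quad\text{and}\quad\Phi(\sigma^-\cup x)\subseteq\rho^+.$$
Take $y$ large, so that $x=\psi y$ is also large.

- If $y\in\Phi(\sigma^+\setminus x)$, then $\Psi(\rho^-\cup y)\subseteq\sigma^+\setminus x$. This is impossible, since the left side contains $x$.
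- If $y\notin\Phi(\sigma^-\cup x)$, then $\sigma^-\cup x\subseteq\Psi(\rho^+\setminus y)$. This is impossible, since the right side omits $x$.

So Φ copies $\psi y$ to $y$ on $[\sigma]$ for all large $y$. Taking $y=\varphi x$ gives $\psi\varphi x=x$ for large $x$. Injectivity of ψ then gives $\varphi\psi y=y$ for large $y$. Hence φ and ψ are near-permutations with mutually inverse germs.

**Uniqueness.** Suppose Φ follows near-permutations $\varphi_i$ on $[\sigma_i]$ for $i=1,2$. By existence, it follows a near-permutation φ on some $[\sigma]$ with $\sigma^-\supseteq\sigma_1^-\cup\sigma_2^-$. For large $x$,
$$\varphi_ix\in\Phi(\sigma_i^-\cup x)\subseteq\Phi(\sigma^-\cup x)\subseteq\{\varphi x\}\cup(\omega\setminus\operatorname{ran}\varphi).$$
Thus $\varphi_1x=\varphi x=\varphi_2x$ for large $x$.

**Composition.** Let Φ follow a near-permutation φ on $[\sigma]$. By continuity at $\sigma^-$, choose $\tau\succeq\sigma$ such that $[|\tau|,\infty)\subseteq\operatorname{dom}\varphi$ and $\Phi X\setminus\operatorname{ran}\varphi$ is constant on $[\tau]$. Then Φ maps $[\tau]$ homeomorphically onto an open set.

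Given $\Phi'\in M$, some subcylinder of $[\tau]$ is therefore mapped into a cylinder on which $\Phi'$ follows a near-permutation $\varphi'$. On that subcylinder, $\Phi'\Phi$ follows a cofinite restriction of $\varphi'\varphi$. So γ is a homomorphism. Inverses were found in the existence proof. ∎

## 5. Proof of Theorem A

Call a cylinder **wandering** if no two distinct computable sets in it are $E$-equivalent.

**Proposition 5.1.** *If no cylinder is wandering, then $E_0^{ce}\le_cE^{ce}$.*

*Proof.* We first show by induction on $n$ that every cylinder $[\sigma]$ contains $2^n$ distinct, pairwise equivalent computable sets. The case $n=0$ is trivial.

For the inductive step, choose a computable $X$ and $\Phi\in M$ such that $X$ and $\Phi X$ are distinct members of $[\sigma]$. By Lemmas 2.1 and 4.1, there is $[\tau]\subseteq[\sigma]$ such that $\Phi[\tau]\subseteq[\sigma]\setminus[\tau]$ and Φ is injective on the computable points of $[\tau]$. Take $2^n$ equivalent computable sets in $[\tau]$ together with their images.

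Next, define uniformly $\Pi^0_1$ classes
$$\Lambda_n=\{(X,Y):\forall t\ \ \Phi_n(X\cap[0,t))\subseteq Y\subseteq\Phi_n(X\cup[t,\infty))\},$$
and put $Q_k=\bigcup_{n\le k}(\Lambda_n\cup\Lambda_n^{-1})$. Each $\Lambda_n$ contains the graph of $\Phi_n$, so $E\subseteq\bigcup_kQ_k$. For computable $X$, Lemma 2.1 gives $(X,Y)\in\Lambda_n\iff Y=\Phi_nX$.

To verify (R), fix $\sigma,k,L$. By Lemma 4.1, we may extend σ so that all $\Gamma'$ and $\Phi_n\Gamma'$, for $\Gamma'\in L$ and $n\le k$, are injective on the computable points of $[\sigma]$.

Fix a computable $X$. For computable $Y$, the condition $(\Gamma X,\Gamma'Y)\in Q_k$ says that $\Gamma'Y=\Phi_n\Gamma X$ or $\Phi_n\Gamma'Y=\Gamma X$ for some $n\le k$. So at most $N=2(k+1)|L|^2$ computable sets $Y\in[\sigma]$ satisfy it for some $\Gamma,\Gamma'\in L$.

Now take more than $N$ equivalent computable sets in $[\sigma]$, and let $X$ be one of them. Some $Y$ among them satisfies none of these conditions, and $Y=\Theta X$ for some $\Theta\in M$. Thus (R) holds, and Proposition 3.1 applies. ∎

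**Proposition 5.2.** *Suppose some cylinder $S=[\pi]$ is wandering. Then $H$ is finite, and it acts by computable permutations on a cofinite set $C$ in such a way that*
$$A\,E\,B\ \Longrightarrow\ \exists g\in H\ \ g(A\cap C)=B\cap C.\tag{4}$$

*Proof.* **Step 1: each $\Phi\in M$ follows a computable near-permutation on all of $S$.**

Let Φ follow a near-permutation φ on $[\sigma]\subseteq S$, and put $D=\omega\setminus\operatorname{ran}\varphi$. Since $\pi^-\subseteq\sigma^-$ and $\sigma^+\subseteq\pi^+$, for $x\in\operatorname{dom}\varphi$ we have
$$\Phi(\pi^-\cup x)\subseteq D\cup\{\varphi x\},\qquad\Phi(\pi^+\setminus x)\supseteq\omega\setminus(D\cup\{\varphi x\}).$$
Because $S$ is wandering, Φ is injective on its computable points. There are only finitely many subsets of $D$ and finitely many supersets of $\omega\setminus D$. So for almost all $x$, the number $\varphi x$ belongs to $\Phi(\pi^-\cup x)$ and not to $\Phi(\pi^+\setminus x)$.

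Restrict φ to these $x$. It is computable, because $\varphi x$ is the unique element of $\Phi(\pi^-\cup x)\setminus D$.

**Step 2: if $X,Y\in S$ are arbitrary and $\Phi X=\Phi'Y$ with $\Phi,\Phi'\in M$, then $X=Y$.**

Take $\varphi,\varphi'$ from Step 1. The sets
$$X_t=X\setminus\varphi^{-1}[t,\infty),\qquad Y_t=Y\setminus\varphi'^{-1}[t,\infty)$$
are finite, lie in $S$, and increase to $X$ and $Y$.

On $\operatorname{ran}\varphi$, the set $\Phi X_t$ agrees with $\Phi X\cap[0,t)$. On the finitely many other coordinates, it eventually agrees with $\Phi X$. The same holds for $\Phi'$ and $Y$. Thus $\Phi X_t=\Phi'Y_t$ for large $t$. Then $X_t\,E\,Y_t$, so $X_t=Y_t$. Hence $X=Y$.

**Step 3: $MX$ is finite for almost every $X\in S$.**

Let μ be the fair-coin measure, and let Φ follow the near-permutation φ on $S$. Split $S$ into finitely many Borel pieces according to the values of $X\setminus\operatorname{dom}\varphi$ and $\Phi X\setminus\operatorname{ran}\varphi$. On each piece, Φ relabels the coordinates in $\operatorname{dom}\varphi$ by φ, and all other input and output coordinates are constant. So on each piece Φ maps Borel sets to Borel sets and multiplies measure by $2^{\operatorname{ind}\varphi}$.

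By Step 2, Φ is injective on $S$. Therefore
$$\mu(\Phi\mathcal B)=2^{\operatorname{ind}\varphi}\mu(\mathcal B)\quad\text{for all Borel }\mathcal B\subseteq S.$$
Taking $\mathcal B=S$ shows that the homomorphism ind is bounded above on the group $H$. So it vanishes on $H$, and every $\Phi\in M$ preserves the measure of Borel subsets of $S$.

Put $S_n=\{X\in S:\Phi_nX\ne\Phi_mX\text{ for all }m<n\}$. By Step 2, the sets $\Phi_nS_n$ are pairwise disjoint. Hence $\sum_n\mu(S_n)\le1$, and the Borel–Cantelli lemma gives the claim.

**Step 4: $H$ is finite and acts on a cofinite set.**

If $\gamma(\Phi)\ne\gamma(\Phi')$, then on $S$ infinitely many output coordinates copy different input coordinates under Φ and $\Phi'$. Thus $\Phi X\ne\Phi'X$ for almost every $X\in S$. By Step 3, $H$ is finite.

Choose computable representatives $\varphi_g$ for $g\in H$. Let $C_0$ be the cofinite set of $x$ such that $\varphi_1x=x$ and $\varphi_g\varphi_hx=\varphi_{gh}x$ for all $g,h$, with all terms defined. Then $gx=\varphi_gx$ defines an action of $H$ on the cofinite set
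$$C=\{x\in C_0:\forall g\ \varphi_gx\in C_0\}.$$

**Step 5: there is $t$ with $[t,\infty)\subseteq C$ such that, for all $\Phi\in M$,**
$$x,y\ge t\ \text{ and }\ y\in\Phi\{x\}\ \Longrightarrow\ y=\gamma(\Phi)x.\tag{5}$$

Suppose not. Since $H$ is finite, there are $g\in H$, maps $\Psi_n\in M$ with germ $g$, and $x_n,y_n\to\infty$ such that $y_n\in\Psi_n\{x_n\}$ and $g^{-1}y_n\ne x_n$. We may assume that the pairs $\{x_n,g^{-1}y_n\}$ are disjoint.

For almost every $X\in S$, infinitely many $n$ satisfy $x_n\in X$ and $g^{-1}y_n\notin X$. For these $n$,
$$y_n\in\Psi_nX\setminus g(X\cap C).$$
By Step 1, each of the sets $\Psi_nX\setminus g(X\cap C)$ is finite. Their union is infinite, so $MX$ is infinite. This contradicts Step 3.

**Step 6: conclusion.**

By (5), each $E$-class contains only finitely many singletons. So only finitely many singletons $\{x\}$ are equivalent to a subset of $[0,t)$. Remove from $C$ the finitely many $H$-orbits that contain such an $x$.

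Now let $x\in C$ and $\Phi\in M$. Then $x\ge t$ and $\Phi\{x\}\not\subseteq[0,t)$, so (5) gives $\gamma(\Phi)x\in\Phi\{x\}$. By monotonicity, $\gamma(\Phi)(A\cap C)\subseteq\Phi A$ for every $A$.

Thus $A\,E\,B$ implies $g(A\cap C)\subseteq B\cap C$ and $h(B\cap C)\subseteq A\cap C$ for some $g,h\in H$. Counting within each finite $H$-orbit gives (4). ∎

**Proof of Theorem A.** Suppose there is a wandering cylinder. By (4), every class has at most $|H|\,2^{|\omega\setminus C|}$ members, so Lemma 2.2 gives $E^{ce}\le_c{=^{ce}}$. Choose a computable sequence $(x_n)$ of points in distinct $H$-orbits of $C$. By (4), the map $A\mapsto\{x_n:n\in A\}$ reduces $=^{ce}$ to $E^{ce}$.

Suppose there is no wandering cylinder. Then $E^{ce}\equiv_cE_0^{ce}$ by Proposition 5.1. Some class is infinite, since otherwise Lemma 2.2 would give $E_0^{ce}\le_c{=^{ce}}$. ∎

## 6. Proof of Theorem B

As in [AS], we use a standard consequence of B. H. Neumann's covering lemma [N]. If a group acts transitively on an infinite set, then for any finite subsets $J,J'$ some group element $g$ satisfies $gJ\cap J'=\emptyset$.

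Let $M$ be the group generated by the $g_{n,p}$ with $p$ eventually zero. It is dense in $G$ and acts as a uniform monoid of operations. The sets $K_k=\{g_{n,p}^{\pm1}:n\le k,\ p\in2^\omega\}$ are compact. Put
$$Q_k=\{(X,Y):Y\in K_kX\}.$$
These classes are symmetric and increasing, with union $E_G$. They are uniformly $\Pi^0_1$, because projection along $2^\omega$ preserves $\Pi^0_1$ classes.

**Proposition 6.1.** *If (R) fails, then every $G$-orbit in $2^\omega$ is closed, and ${=^{ce}}\le_cE_G^{ce}$.*

*Proof.* Suppose (R) fails for $\sigma,k,L$. Put $S=[\sigma]$ and $m=|\sigma|$, and let $K=L^{-1}K_kL$, a compact subset of $G$. Let $\overline G$ be the closure of $G$ in $S_\infty$. Then
$$g\in\overline G\ \text{ and }\ X,gX\in S\ \Longrightarrow\ gX\in KX.\tag{6}$$
Indeed, the hypothesis is an open condition on $(g,X)\in\overline G\times2^\omega$, and the conclusion is a closed condition. By the failure of (R), the implication holds on the dense set of pairs with $g\in M$ and $X$ computable.

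**All orbits on ω are finite.** Suppose $O$ is an infinite orbit, and choose $J\subseteq O$ with $|J|=4m+1$. By compactness, $KJ$ is finite.

All translates of $S$ have measure $2^{-m}$. So there is a finite maximal family $g_1S,\dots,g_rS$ of pairwise disjoint $G$-translates. By Neumann's lemma, choose $g\in G$ with $gJ\cap\bigcup_ig_iKJ=\emptyset$. Some $g_iS$ meets $gS$, and $h=g_i^{-1}g$ then satisfies
$$S\cap h^{-1}S\ne\emptyset,\qquad hJ\cap KJ=\emptyset.$$

Membership in $S\cap h^{-1}S$ depends only on the coordinates in $D=[0,m)\cup h^{-1}[0,m)$. Choose $X\in S\cap h^{-1}S$ with $X\setminus D=J\setminus D$. By (6), $hX=uX$ for some $u\in K$. Thus $h(J\setminus D)\subseteq uJ\cup uD$, and hence $h(J\setminus D)\subseteq uD$. But $|J\setminus D|\ge2m+1>|D|$, a contradiction.

**All orbits on $2^\omega$ are closed.** We now know that $\overline G$ is compact and that $F=G\cdot[0,m)$ is finite. Let $N$ and $\overline N$ be the pointwise stabilizers of $F$ in $G$ and in $\overline G$. Then $N$ is σ-compact, has finite index in $G$, and is dense in the compact group $\overline N$.

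For $Z\subseteq\omega\setminus F$ and $g\in\overline N$, apply (6) to $X=\sigma^-\cup Z$. Intersecting with the invariant set $\omega\setminus F$ gives
$$\overline NZ\subseteq KZ.\tag{7}$$

So the compact set $\overline NZ$ lies in $GZ$ and is a finite union of $N$-orbits. Each of these is $F_\sigma$ and dense in $\overline NZ$. By the Baire category theorem, one has nonempty relative interior, so it meets all the others. Hence $NZ=\overline NZ$ is compact.

Since $N$ fixes $F$ pointwise, $NX$ is compact for every $X\subseteq\omega$. So is $GX$, which is a finite union of translates of $NX$.

**The reduction.** Choose a finite $T\subseteq M$ with $G=TN$. This is possible because $N$ is open in $G$ and $M$ is dense. For $x\notin F$, applying (7) to $\{x\}$ gives $Gx\subseteq TKx$.

By effective compactness of $2^\omega$, an upper bound for $TKx$ is computable from $x$. We can therefore compute a sequence $(x_n)$ of points in distinct $G$-orbits. The map $A\mapsto\{x_n:n\in A\}$ reduces $=^{ce}$ to $E_G^{ce}$. ∎

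**Proof of Theorem B.** If some orbit is not closed, then (R) holds by Proposition 6.1. Proposition 3.1 shows that $E_G$ is not smooth and that $E_G^{ce}\equiv_cE_0^{ce}$.

If all orbits are closed, Lemma 2.2 provides a Borel complete invariant and shows $E_G^{ce}\le_c{=^{ce}}$. Then (R) fails by Proposition 3.1, and Proposition 6.1 gives ${=^{ce}}\le_cE_G^{ce}$. ∎

## 7. Limits of the dichotomy

By [AS], "strongly enumerable" cannot be weakened to "enumerable in the indices". Three other weakenings also fail.

**(O1) cannot be dropped.** Consider the computable homeomorphism of $2^\omega$ given by
$$00X\mapsto0X,\qquad01X\mapsto10X,\qquad1X\mapsto11X.$$
Its orbits are $\{\emptyset\}$, $\{\omega\}$ and the sets $\{0^k1X,\,1^k0X:k\ge1\}$. Its powers preserve CE and satisfy (O2) uniformly.

The induced relation on indices is $\emptyset''$-computable, so it is not bireducible with $E_0^{ce}$. It is not $\Pi^0_2$, because $\{x:x\le|W_e|\}$ is equivalent to $\{0\}$ exactly when $W_e$ is finite.

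**σ-compactness cannot be dropped.** For $G=S_\infty$, the set $W_e\oplus\omega$ is equivalent to the set of even numbers exactly when $W_e$ is coinfinite. So $E_G^{ce}$ is not $\Sigma^0_3$.

**The group cannot merely be listed by $\emptyset'$.** List the differences of c.e. sets as $(D_e)$. They are uniformly $\emptyset'$-computable. For each $e$, delete from ω the least element of $D_e$ above $2e$, if there is one. The remaining set is infinite and $\Delta^0_2$, and it contains no infinite $D_e$. Let $P$ be the image of $\emptyset''$ under its increasing enumeration. Then $P$ is $\Sigma^0_2$ and not $\Pi^0_2$.

Let $G$ be generated by the transpositions of the pairs $p_n=\{2n,2n+1\}$ for $n\in P$. Since $\{2n\}\,E_G\,\{2n+1\}\iff n\in P$, the relation $E_G^{ce}$ is not $\Pi^0_2$.

Suppose c.e. sets $A,B$ satisfy $|A\cap p_n|=|B\cap p_n|$ for all $n$. They differ on $p_n$ exactly for $n$ in
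$$D=\{n:p_n\subseteq A\cup B\}\setminus\{n:p_n\subseteq A\}.$$
This is a difference of c.e. sets, so it is finite whenever $D\subseteq P$. Hence $A\,E_G\,B$ holds exactly when the counts agree and $D\subseteq P$. This is a $\Pi^0_3$ condition, so $E_0^{ce}\not\le_cE_G^{ce}$.

I do not know whether (O2) can be dropped from the dichotomy for relations with infinitely many classes.

## References

[AS] U. Andrews and L. San Mauro, *Analogues of the countable Borel equivalence relations in the setting of computable reducibility*, arXiv:2409.17018.

[CHM] S. Coskey, J. D. Hamkins and R. Miller, *The hierarchy of equivalence relations on the natural numbers under computable reducibility*, Computability 1 (2012), 15–38.

[HKL] L. Harrington, A. S. Kechris and A. Louveau, *A Glimm–Effros dichotomy for Borel equivalence relations*, J. Amer. Math. Soc. 3 (1990), 903–928.

[IMNN] E. Ianovski, R. Miller, K. M. Ng and A. Nies, *Complexity of equivalence relations and preorders from computability theory*, J. Symb. Log. 79 (2014), 859–881.

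[N] B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. 29 (1954), 236–248.
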